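\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\title{Estimating trisection genus via regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{gem} is an edge-colored graph encoding a PL manifold, and the \emph{regular genus} of the manifold is defined through certain embeddings of its gems into surfaces. We show that, for a closed $4$-manifold, each of these surfaces is itself the central surface of a trisection. This gives:
\begin{itemize}
\item a short proof of the theorem of Casali and Cristofori that the trisection genus does not exceed the regular genus;
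\item a trisection diagram drawn on the embedding surface and made of bicolored cycles.
\end{itemize}
The argument uses only collars and gluings along balls. It covers non-orientable manifolds, and manifolds bounded by a connected sum of sphere bundles over $\mathbb S^1$.
\end{abstract}

\section{Introduction}

A \emph{trisection}, in the sense of Gay and Kirby \cite{GK}, divides a closed $4$-manifold into three $4$-dimensional handlebodies by means of three $3$-dimensional handlebodies with a common boundary. The least possible genus of the latter is the \emph{trisection genus} $g_T$, a counterpart in dimension four of the Heegaard genus.

Gem theory offers an older counterpart, Gagliardi's \emph{regular genus} $\mathcal G$ (\cite{Ga}). Here a manifold is encoded by an edge-colored graph $\G$, and every cyclic ordering $\e$ of the colors determines a surface $F_\e(\G)$ containing $\G$. The invariant is obtained by minimizing the genus of this surface.

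Following the work of Bell, Hass, Rubinstein and Tillmann on triangulations (\cite{BHRT}), trisections were constructed from special gems in \cite{ST}, \cite{CC1} and \cite{CC2}, and from arbitrary gems of closed orientable manifolds, at the cost of a large genus, in \cite{MT}. Casali and Cristofori then compared the two invariants.

\begin{theorem}[{\cite[Theorem 1]{CC}}]\label{thm:main}
Suppose that the compact $4$-manifold $M$ is closed, or that $\partial M$ is a connected sum of $\mathbb S^2$-bundles over $\mathbb S^1$. Let $\bar M$ be $M$ in the first case, and the result of filling $\partial M$ with a $4$-dimensional handlebody in the second. Then
$$g_T(\bar M)\le \mathcal G(M).$$
\end{theorem}

Their proof, the only one known to us, starts from a decomposition built in \cite{CC1} and \cite{CC2}, in which one of the pairwise intersections has a $2$-dimensional spine. This decomposition is stabilized along edges of the gem, which are selected by spanning trees so that the spine collapses to a graph. An identity from \cite{CC3} then relates the number of stabilizations to the regular genus.

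The purpose of this paper is to prove Theorem \ref{thm:main} directly, by showing that \emph{$F_\e(\G)$ is the central surface of a trisection of $\bar M$} (Theorem \ref{thm:trisection}). Place the five colors at the corners of a pentagon, in the order $\e$. In the cell complex whose $1$-skeleton is $\G$, the sides of the pentagon correspond to the $2$-cells of $F_\e(\G)$. The triangles of any triangulation of the pentagon correspond to $3$-cells, and these form a handlebody bounded by $F_\e(\G)$. Three such handlebodies trisect the manifold, once one of them has been pushed along a collar.

No stabilization or collapsing sequence is needed, and the genus requires no computation, because the surface is prescribed from the start. The gem is arbitrary, and no result of the papers above is used. Their finer statements on the G-trisection genus are not part of Theorem \ref{thm:main} and are not considered here.

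Section \ref{s:gems} recalls gems and their dual cells, Section \ref{s:handlebodies} builds the handlebodies, and Section \ref{s:estimation} assembles them and proves Theorem \ref{thm:main}. Section \ref{s:diagrams}, which that proof does not need, describes the resulting trisection diagram.

\section{Basic notions on gems and dual cells}\label{s:gems}

As in \cite{CC}, we work in the PL category, which in dimension four is equivalent to the smooth one. General references are \cite{RS} for PL topology and \cite{FGG} for gems. Throughout, $M$ is connected and satisfies the hypothesis of Theorem \ref{thm:main}. A boundary $3$-sphere is understood to be capped off by a ball. We denote by $\widehat M$ the union of $M$ with the cone over $\partial M$, and set $\widehat M=M$ if $M$ is closed.

\begin{definition}
A \emph{$5$-colored graph} is a finite connected multigraph $\G$ without loops, with edges colored by $\Delta_4=\{0,\dots,4\}$ so that each vertex meets exactly one edge of each color. The complex $K=K(\G)$ has a $4$-simplex, with vertices labeled by $\Delta_4$, for each vertex of $\G$. Each $c$-colored edge prescribes the label-preserving identification of the two corresponding facets opposite to the label $c$. The graph $\G$ is a \emph{gem} of $M$ if $|K|\cong\widehat M$.
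\end{definition}

If $\partial M\ne\emptyset$, the cone point is the only non-manifold point of $|K|$. It is therefore a vertex of $K$, called the \emph{singular vertex}.

\begin{definition}
Let $\e=(\e_0,\dots,\e_4)$ be a cyclic ordering of $\Delta_4$. Attaching a disk to $\G$ along every $\{\e_j,\e_{j+1}\}$-colored cycle, $j\in\mathbb Z_5$, gives a closed connected surface $F_\e(\G)$, in which $\G$ is said to be \emph{regularly embedded}. Define $\rho_\e(\G)$ by
$$\chi(F_\e(\G))=2-2\rho_\e(\G).$$
The \emph{regular genus} $\mathcal G(M)$ is the minimum of $\rho_\e(\G)$ over all gems $\G$ of $M$ and all $\e$.
\end{definition}

The simplices of the barycentric subdivision $K'$ are the chains $\sigma_0<\dots<\sigma_r$ of simplices of $K$. The \emph{dual cell} $\sigma^*$ of a simplex $\sigma$ consists of the chains with $\sigma\le\sigma_0$. It is a cone, whose base $\partial\sigma^*$ consists of the chains with $\sigma<\sigma_0$. Call \emph{type} of $\sigma$, and of $\sigma^*$, the set of colors which do \emph{not} label a vertex of $\sigma$. For $I\subsetneq\Delta_4$, let
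$$D_I=\text{the union of all dual cells of type } I.$$
We write $D_{012}$ for $D_{\{0,1,2\}}$, and so on. The usual properties of dual cells take the following form.

\begin{lemma}\label{lem:cells}
The cells of type $I$ are pairwise disjoint. Each is a ball of dimension $|I|$, except for the dual of the singular vertex, which is a cone over $\partial M$. Moreover,
\begin{equation}\label{eq:rules}
D_I\cap D_J=D_{I\cap J},\qquad\qquad \partial D_I=\bigcup_{i\in I}D_{I\setminus\{i\}}.
\end{equation}
\end{lemma}

\begin{proof}
A simplex $\sigma_0$ has exactly one face of type $I$ if its own type is contained in $I$, and none otherwise. So a chain starting at $\sigma_0$ lies in $D_I$ if and only if the type of $\sigma_0$ is contained in $I$. In that case it lies in a single cell of type $I$, and it lies in the boundary of this cell if and only if the inclusion is strict. This proves disjointness and \eqref{eq:rules}.

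If $\sigma$ has type $I$, then $\partial\sigma^*$ is the link in $K'$ of any top-dimensional simplex of the subdivided $\sigma$. Unless $\sigma$ is the singular vertex, this link is a sphere of dimension $3-\dim\sigma=|I|-1$.
\end{proof}

In particular, $\G$ is the $1$-skeleton of the dual complex: $D_i$ is the union of its $i$-colored edges, and $D_{ij}$ consists of one disk spanning each $\{i,j\}$-colored cycle.

\section{Handlebodies arising from gems}\label{s:handlebodies}

A \emph{handlebody} is a compact connected manifold $H$, orientable or not, built from $0$- and $1$-handles. Its \emph{genus} is $1-\chi(H)$.

\begin{definition}[\cite{GK}, \cite{ST}, \cite{MN}]
A \emph{genus $g$ trisection} of a closed $4$-manifold $X$ is a decomposition $X=H_0\cup H_1\cup H_2$ into $4$-dimensional handlebodies with disjoint interiors, such that each $H_i\cap H_j$, $i\neq j$, is a $3$-dimensional handlebody of genus $g$ bounded by the \emph{central surface} $H_0\cap H_1\cap H_2$. All six handlebodies are required to be orientable if $X$ is, and non-orientable otherwise. The least such $g$ is $g_T(X)$.
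\end{definition}

We shall recognize handlebodies by two standard consequences of the collar theorem.
\begin{itemize}
\item[(C)] If $U$ is a compact codimension-zero submanifold of the boundary of a manifold $X$, then attaching $U\times[0,1]$ to $X$ along $U\times\{0\}=U$ gives a manifold homeomorphic to $X$.
\item[(G)] Let $X$ and $X'$ be disjoint unions of $n$-dimensional handlebodies, and let $X\cap X'$ be a union of disjoint $(n-1)$-balls lying in both boundaries. Then $X\cup X'$ is a disjoint union of handlebodies, since each ball thickens to a $1$-handle. Its boundary is $\partial X\cup\partial X'$ with the interiors of the balls removed.
\end{itemize}

Now fix a gem $\G$ of $M$ and a cyclic ordering $\e$. Rename the colors so that $\e=(0,1,2,3,4)$ and the singular vertex, if there is one, has label $4$. Then $F_\e(\G)$ is the subcomplex
$$F=D_{01}\cup D_{12}\cup D_{23}\cup D_{34}\cup D_{04}.$$

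If $\partial M\neq\emptyset$, the cone dual to the singular vertex is a component of $D_{0123}$, and removing its interior from $|K|$ leaves $M$. \emph{We replace this cone by the handlebody that fills $\partial M$}, and keep the notation $D_{0123}$.\footnote{The manifold $\bar M$ is independent of the gluing map by \cite{LP} and, in the non-orientable case, \cite{MN}. Our argument applies to any gluing map.} The rules \eqref{eq:rules} are unaffected. In all cases, the sets $D_I$ now cover $\bar M$, and $D_{0123}$ is a disjoint union of handlebodies.

For $c\in\mathbb Z_5$, the two diagonals issuing from the corner $c$ cut the pentagon of colors into three triangles (Figure \ref{fig:fans}). Accordingly, set
$$V_c=D_{\{c,c+1,c+2\}}\cup D_{\{c,c+2,c+3\}}\cup D_{\{c,c+3,c+4\}}.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \cc/\pp/\qq/\sh in {0/2/3/0, 4/1/2/5.4, 3/0/1/10.8}{
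 \begin{scope}[xshift=\sh cm]
  \foreach \kk in {0,...,4}{
   \coordinate (v\kk) at ({90+72*\kk}:1);
   \node at ({90+72*\kk}:1.28) {\small $\kk$};}
  \draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--cycle;
  \draw[dashed] (v\pp)--(v\cc)--(v\qq);
 \end{scope}}
\node at (0,-1.7) {\small $V_0=D_{012}\cup D_{023}\cup D_{034}$};
\node at (5.4,-1.7) {\small $V_4=D_{014}\cup D_{124}\cup D_{234}$};
\node at (10.8,-1.7) {\small $V_3=D_{034}\cup D_{013}\cup D_{123}$};
\end{tikzpicture}
\caption{The three triangulations of the pentagon used in the construction.}
\label{fig:fans}
\end{figure}

\begin{proposition}\label{prop:fans}
Each $V_c$ is a $3$-dimensional handlebody of genus $\rho_\e(\G)$, and $\partial V_c=F$.
\end{proposition}

\begin{proof}
Only cells of dimension at most three are involved, so by cyclic symmetry we may take $c=0$. The families of balls $D_{012}$ and $D_{023}$ meet in the disjoint disks $D_{02}$. By (G),
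$$U=D_{012}\cup D_{023}$$
is a disjoint union of handlebodies, with $\partial U=D_{01}\cup D_{12}\cup D_{23}\cup D_{03}$. Next, $U$ meets the balls $D_{034}$ in $D_0\cup D_{03}=D_{03}$, which is again a family of disjoint disks in both boundaries. By (G), $V_0$ is a disjoint union of handlebodies with boundary $F$. Since $F$ is connected, so is $V_0$. Its genus is $1-\chi(F)/2=\rho_\e(\G)$.
\end{proof}

\section{Estimation of the trisection genus via regular embeddings}\label{s:estimation}

We group the $4$-dimensional pieces of $\bar M$ as follows:
$$A=D_{0124}\cup D_{0234},\qquad B=D_{0134}\cup D_{1234},\qquad C=D_{0123}.$$
This is the dual form of the division of the labels into two pairs and a singleton, which comes from \cite{BHRT} and was applied to gems in \cite{ST} and \cite{CC1}. The idea of enlarging $C$ at the expense of the other pieces appears in \cite{MT} and \cite{CC}, where neighbourhoods of $4$-colored edges are added to it. In \cite{CC} these edges are selected by means of the $\{0,3,4\}$-colored subgraph, and the same three colors are singled out below. Here $C$ is enlarged in one step, by a thickened copy of $V_0$.

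\begin{theorem}\label{thm:trisection}
For every gem $\G$ of $M$ and every cyclic ordering $\e$ of the colors, $\bar M$ has a trisection of genus $\rho_\e(\G)$ with central surface $F_\e(\G)$.
\end{theorem}

\begin{proof}
The two families of $4$-balls forming $A$ meet in the disjoint $3$-balls $D_{024}$, and those forming $B$ meet in $D_{134}$. By (G), both $A$ and $B$ are disjoint unions of handlebodies, as is $C$. Keeping the notation $U=D_{012}\cup D_{023}$, we read from \eqref{eq:rules} that
\begin{gather}
\partial A=V_0\cup V_4,\qquad V_0\cap V_4=F,\label{eq:A}\\
A\cap C=U,\qquad B\cap C=D_{013}\cup D_{123},\qquad A\cap B=V_4\cup D_{034}.\label{eq:ABC}
\end{gather}
Choose a collar $\partial A\times[0,1]\subset A$, with $\partial A\times\{0\}=\partial A$, and put
$$N=V_0\times[0,1],\qquad\quad H_0=C\cup N,\qquad H_1=\overline{A\setminus N},\qquad H_2=B.$$
The sets $H_i$ cover $\bar M$ and have disjoint interiors.

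\medskip\noindent\emph{Each $H_i$ is a disjoint union of handlebodies.}
This is known for $H_2$. The set $H_1$ is obtained from a copy of $A$, namely the closure of the complement of the collar, by attaching $V_4\times[0,1]$ along $V_4\times\{1\}$. So $H_1\cong A$ by (C). Finally, $V_0=U\cup D_{034}$ gives
$$H_0=\bigl(C\cup(U\times[0,1])\bigr)\ \cup\ \bigl(D_{034}\times[0,1]\bigr).$$
The first term is homeomorphic to $C$, by \eqref{eq:ABC} and (C), and the second is a family of disjoint $4$-balls. They meet in the disjoint $3$-balls $D_{03}\times[0,1]$, which lie in both boundaries because $D_{03}\subset\partial U\cap\partial D_{034}$. Hence (G) applies.

\medskip\noindent\emph{The intersections.}
The pieces $B$ and $C$ meet $A$ only in $\partial A$, while $N\cap\partial A=V_0$ and $H_1\cap\partial A=V_4$. By \eqref{eq:A} and \eqref{eq:ABC} we have $V_0\cap B=D_{034}\cup F$ and $V_4\cap C\subset F$. Therefore
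\begin{align*}
H_1\cap H_2&=V_4,\\
H_0\cap H_2&=(C\cap B)\cup(V_0\cap B)=V_3,\\
H_0\cap H_1&=(F\times[0,1])\cup(V_0\times\{1\})\cong V_0.
\end{align*}
By Proposition \ref{prop:fans}, these are handlebodies of genus $\rho_\e(\G)$ bounded by $F$. The first and third meet exactly in $F$, so $H_0\cap H_1\cap H_2=F$.

\medskip\noindent\emph{Connectedness and orientability.}
Each $\partial H_i$ is the union of two of these handlebodies along $F$. It is thus connected, and $H_i$ is a single handlebody. A handlebody of dimension three or four is orientable exactly when its boundary is, and gluing two orientable manifolds along a connected part of their boundaries preserves orientability. Hence each $H_i\cap H_j$, each $\partial H_i$ and each $H_i$ is orientable if and only if $F$ is. The same holds for $\bar M$, which is obtained by gluing $H_1$ to $H_2$ along $V_4$ and then attaching $H_0$ along $\partial H_0$.
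\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:trisection} to a gem $\G$ of $M$ and an ordering $\e$ such that $\rho_\e(\G)=\mathcal G(M)$.
\end{proof}

\section{From regular embeddings to trisection diagrams}\label{s:diagrams}

A \emph{diagram} of a trisection consists of the central surface together with, for each of the three $3$-dimensional handlebodies, the boundaries of a family of disjoint disks cutting it into a single ball. Diagrams made of bicolored cycles were obtained in \cite{MT} and \cite[Section 5]{CC}. In our construction the curves correspond to the diagonals in Figure \ref{fig:fans}.

Let $G_c$ be the graph with a vertex for each $3$-cell of $V_c$ and an edge for each $\{c,c+2\}$- or $\{c,c+3\}$-colored cycle of $\G$. This edge joins the two $3$-cells of $V_c$ that contain the $2$-cell spanning the cycle.

\begin{proposition}
For $c=0,3,4$, choose a spanning tree of $G_c$ and take the cycles of $\G$ corresponding to the edges outside it. After small isotopies making the curves within each family disjoint, these three families form a diagram on $F_\e(\G)$ of the trisection of Theorem \ref{thm:trisection}.
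\end{proposition}

\begin{proof}
The three pairwise intersections are $V_3$, $V_4$ and a copy of $V_0$, identified with $V_0$ by a homeomorphism fixing $F$. By symmetry it suffices to treat $V_0$.

The disks of $D_{02}$ and $D_{03}$ are properly embedded in $V_0$, and meet only along $0$-colored edges of their boundaries. Replace each disk of $D_{02}$ by a nearby parallel disk in the adjacent ball of $D_{012}$, disjoint from $D_{02}$. Since $D_{012}\cap D_{03}=D_0\subset D_{02}$, all the disks are now disjoint. By (C) they cut $V_0$ into balls, whose adjacency graph is $G_0$. In particular, $G_0$ is connected. Regluing the balls along the disks of a spanning tree yields one ball, so the remaining disks cut $V_0$ into a single ball.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BHRT} M. Bell, J. Hass, J. H. Rubinstein, S. Tillmann, \emph{Computing trisections of 4-manifolds}, Proc. Natl. Acad. Sci. USA 115 (2018), 10901--10907.

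\bibitem{CC} M. R. Casali, P. Cristofori, \emph{Estimating trisection genus via gem theory}, arXiv:2504.04434.

\bibitem{CC1} M. R. Casali, P. Cristofori, \emph{Gem-induced trisections of compact PL 4-manifolds}, arXiv:1910.08777.

\bibitem{CC2} M. R. Casali, P. Cristofori, \emph{Trisections of PL 4-manifolds arising from colored triangulations}, Mediterr. J. Math. 22 (2025), article 27.

\bibitem{CC3} M. R. Casali, P. Cristofori, \emph{Classifying compact 4-manifolds via generalized regular genus and G-degree}, Ann. Inst. Henri Poincar\'e D 10 (2023), 121--158.

\bibitem{FGG} M. Ferri, C. Gagliardi, L. Grasselli, \emph{A graph-theoretical representation of PL-manifolds. A survey on crystallizations}, Aequationes Math. 31 (1986), 121--141.

\bibitem{Ga} C. Gagliardi, \emph{Extending the concept of genus to dimension $n$}, Proc. Amer. Math. Soc. 81 (1981), 473--481.

\bibitem{GK} D. Gay, R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016), 3097--3132.

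\bibitem{LP} F. Laudenbach, V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{MT} R. Martini, R. Toriumi, \emph{Trisections in colored tensor models}, arXiv:2110.06659.

\bibitem{MN} M. Miller, P. Naylor, \emph{Trisections of nonorientable 4-manifolds}, Michigan Math. J. 74 (2024), 403--447.

\bibitem{RS} C. P. Rourke, B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{ST} J. Spreer, S. Tillmann, \emph{Determining the trisection genus of orientable and non-orientable PL 4-manifolds through triangulations}, Exp. Math. 31 (2022), 897--907.

\end{thebibliography}

\end{document}
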